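\documentclass[11pt,a4paper]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eqn}[1]{eq.~(\ref{#1})}
\newcommand{\tbn}[1]{tab.~\ref{#1}}
\newcommand{\sect}[1]{sect.~\ref{#1}}
\newcommand{\rf}[1]{ref.~\cite{#1}}
\newcommand{\sa}{s_\alpha}
\newcommand{\ca}{c_\alpha}
\newcommand{\tb}{t_\beta}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Interference and two loop effects in the Heavy Higgs line shape in gluon fusion in the Singlet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In $gg\to ZZ$ the interference of a heavy Higgs boson with the light one and with the continuum is an effect of relative order $G_FM_H^2$, however small the mixing angle. We show that predictions built on one loop amplitudes are incomplete at this order. We compute the missing two loop term in closed form, for arbitrary $\alpha$ and $\tan\beta$ and at leading power in $m_t/M_H$, and obtain the complete first order line shape. For small mixing the result holds to all orders in $G_FM_H^2$. The two loop term eventually dominates the top triangle, and the resonance approaches a universal dip--peak shape with no free parameter.
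}

\begin{document}

\maketitle

\section{Introduction}
\label{sec:intro}

The scalar found at 125 GeV \cite{Aad,Chatrchyan} may have a small gauge singlet component. It would then have a partner $H$ which inherits a fraction of the Standard Model (SM) Higgs couplings. The one Higgs Singlet Model (1HSM) \cite{Schabinger,Pruna,RobensStefaniak} is the usual benchmark for such a state, and $gg\to H\to ZZ$ is one of the main search channels.

Maina \cite{Maina} showed that the tail of the light Higgs $h$ interferes strongly with $H$ in this process. The quark box, left out of that study, was included in refs.~\cite{Kauer,Englert}. Its interference with $H$ cancels much of the $h$--$H$ term \cite{Kauer}, as also happens in vector boson fusion \cite{Ballestrero}. The remainder has a part which is even around the peak and changes the rate \cite{Jung1,Jung2}. Later work has covered other final states and models \cite{Carena,KauerLind,Djouadi}; see \rf{Robens} for a review. QCD corrections to the Higgs--continuum interference are also known \cite{Campbell,Caola,Groeber,Agarwal}. In these calculations $H$ couples to gluons through a quark triangle, dressed at most by QCD.

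In this note we show that this is not sufficient. The heavy Higgs can also split into two scalars which then attach to the top loop. Because of chirality the triangle is proportional to $m_t^2$, exactly as this two loop diagram is. Their ratio is therefore of order $G_FM_H^2$, which is the order of the interference itself. Our results are:
\begin{itemize}
\item the two loop term in closed form for any mixing angle and any $\tan\beta$, \eqn{eq:Delta};
\item the line shape and the rate, complete at first order in $G_FM_H^2$, eqs.~(\ref{eq:shape}) and (\ref{eq:K});
\item for small mixing, the line shape to all orders in $G_FM_H^2$, \eqn{eq:small}, and its universal large mass limit, \eqn{eq:universal}.
\end{itemize}

The closest earlier calculations are of two kinds. Ghinculov and van der Bij \cite{Ghinculov} studied the corrections enhanced by $G_FM_H^2$ to the resonance shape of a heavy SM Higgs in $gg\to ZZ$. They took them to be those of $t\bar t\to H\to ZZ$, which leaves out the term computed here. The full two loop electroweak corrections to on shell production have been integrated numerically, in the SM \cite{Actis} and in the 1HSM \cite{Sturm}. They contain our diagrams, but do not address the line shape. For the 125 GeV Higgs, diagrams of this type have been expanded in the opposite limit of a heavy top \cite{Gorbahn,Degrassi}.

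\section{The Singlet Model}
\label{sec:model}

We use the conventions of refs.~\cite{Pruna,Maina}. The doublet $\Phi$ and the real singlet $S$, which is odd under a $\mathcal Z_2$ symmetry, have vacuum expectation values $v/\sqrt2$ and $v_s/\sqrt2$. Their CP even fluctuations are
\be
l^0=\ca h+\sa H,\qquad s^0=-\sa h+\ca H ,
\ee
with $\sa=\sin\alpha$ and $\ca=\cos\alpha$. We set $\tb=\tan\beta=v/v_s$. The potential is a quadratic form in
\be
X_l=\frac{\Phi^\dagger\Phi-v^2/2}{v}=l^0+\frac{(l^0)^2+\vec G^2}{2v},\qquad
X_s=\frac{S^2-v_s^2/2}{v_s}=s^0+\frac{(s^0)^2}{2v_s},
\ee
where $\vec G^2=(G^0)^2+2G^+G^-$ contains the Goldstone fields. Explicitly,
\be
V=\tfrac12M_h^2(\ca X_l-\sa X_s)^2+\tfrac12M_H^2(\sa X_l+\ca X_s)^2 .
\ee
For $M_h\ll M_H$ the cubic vertices $-i\lambda_{Hij}$ of the heavy state are
\be
\label{eq:couplings}
\begin{aligned}
\lambda_{HGG}&=\frac{M_H^2}{v}\,\sa , &
\lambda_{Hhh}&=\frac{M_H^2}{v}\,\sa\ca(\ca+\sa\tb),\\
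\lambda_{HHh}&=\frac{2M_H^2}{v}\,\sa\ca(\sa-\ca\tb),\qquad &
\lambda_{HHH}&=\frac{3M_H^2}{v}\,(\sa^3+\ca^3\tb).
\end{aligned}
\ee
The expansion parameter and the reduced width are
\be
\label{eq:eps}
\epsilon=\frac{M_H^2}{32\pi^2v^2},\qquad
\gamma\equiv\frac{\Gamma_H}{\sa^2M_H}=\pi\epsilon\, n_\Gamma+O(\epsilon^2),\qquad
n_\Gamma=3+\ca^2(\ca+\sa\tb)^2 .
\ee
The two terms in $n_\Gamma$ come from the decays to vector bosons and to $hh$.

\section{Range of the parameters and accuracy}
\label{sec:limits}

Precision data require $|\sa|\lesssim0.2$ when $M_H$ approaches one TeV \cite{RobensStefaniak}. Perturbativity of the quartic couplings bounds $\sa M_H/v$ and $\tb M_H/v$. Thus $\epsilon$ must be small for generic mixing, while it can be large if $\sa$ and $\tb$ are small. We treat both cases.

We work at lowest order in QCD and assume $M_H\gg m_t,M_h,M_Z$. Longitudinal vector bosons are replaced by Goldstone bosons \cite{Cornwall,Chanowitz}. At each order in $\epsilon$ we keep the terms of the amplitude which are proportional to $m_t^2$, with all their logarithms. We call this the leading power. It leaves out the ordinary corrections of order $G_Fm_t^2$ and $G_FM_W^2$. The resonance is taken to be narrow, $\Gamma_H\ll M_h$, so that its pole is well separated from the $hH$ threshold.

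\section{Interference effect and loop amplitudes}
\label{sec:interference}

\subsection{One loop amplitudes}

Only gluons of equal helicity couple to a scalar. Let $p_a,p_b$ be their momenta and $s=(p_a+p_b)^2$. We write the amplitudes for one and for two doublet fields, on or off shell, as
\be
\label{eq:norm}
\mathcal M(gg\to l^0)=Nv\,T(s),\qquad \mathcal M(gg\to\phi\phi)=Nf_\phi,\qquad N=\frac{\alpha_s m_t^2}{4\pi v^2},
\ee
omitting a common colour and polarization factor. In terms of the form factors of \rf{PSZ}, $T=sF_\triangle/m_t^2$ and $f_\phi=sF_\square/m_t^2$. Above the top threshold
\be
\label{eq:T}
T(s)=4-\beta_t^2\left(\ln\frac{1+\beta_t}{1-\beta_t}-i\pi\right)^2,\qquad \beta_t=\sqrt{1-4m_t^2/s}.
\ee
At leading power the on shell box is $f_\phi=4$ (see \eqn{eq:f0} below). Leaving the widths aside, the lowest order amplitude for $gg\to Z_LZ_L$ is
\be
\label{eq:LO}
\frac AN=(f_G-T)+sT\left(\frac{\ca^2}{s-M_h^2}+\frac{\sa^2}{s-M_H^2}\right)
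\;\xrightarrow{M_h\to0}\; f_G+\frac{\sa^2M_H^2\,T}{s-M_H^2}.
\ee
The term proportional to $sT$ is the amplitude of \rf{Maina}, and $f_G-T$ is the unitary gauge box. The cancellation of $T$ between them is the familiar consequence of unitarity \cite{Glover}.

For $|s-M_H^2|\sim M_H\Gamma_H$ the resonant term is of order $T/\gamma$. The interference is therefore a correction of relative order $\gamma\sim\epsilon$, for any $\alpha$. The standard counting near a resonance \cite{Ghinculov,Beneke} then requires the residue of the pole at order $\epsilon$ as well.

A factor $M_H^2/v^2$ can only come from a scalar self coupling. At two loops the diagrams for $gg\to H$ which have such a vertex fall into two classes.
\begin{enumerate}
\item The quark loop has one scalar leg. These are self energy and counterterm corrections, and they are the same as in $H\to t\bar t$. The irreducible corrections to that decay need a chirality flip and are of order $G_Fm_t^2$. This class is thus included by replacing $\sa$ with the physical coupling $\kappa_t$, where $\kappa_t^2$ is $\Gamma(H\to t\bar t)$ divided by its tree level SM value.
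\item The quark loop has two scalar legs, which meet $H$ at one of the vertices in \eqn{eq:couplings}. By \eqn{eq:norm} these diagrams carry the same factor $N$ as the triangle.
\end{enumerate}
The rest of this section is devoted to the second class.

\subsection{The box with off shell scalars}

Let $q_1,q_2$ be the scalar momenta, $q_T$ their momentum transverse to the gluons, $t=(q_1-p_a)^2$ and $u=(q_1-p_b)^2$. Loop integrals have the measure $d^4k/(i\pi^2)$. We use $\bar x=1-x$ and
\be
z=(q_1-\xi p_a-\eta p_b)^2,\qquad \avg{\cdots}=\int_0^1d\xi\int_0^1d\eta\,(\cdots).
\ee

In the colour singlet channel the two gluons act as an abelian background. For equal helicities it is self dual, and quark propagators can be reduced to scalar ones, following \rf{Brown}. If $\Pi_\mu$ is the covariant momentum, one of the chiral projectors $\omega_\pm$ satisfies $(\gamma\cdot\Pi)^2\omega_+=\Pi^2\omega_+$. Let $S_i$ be the propagator of a quark of mass $m_i$ and $\cP_i=(\Pi^2-m_i^2)^{-1}$. For a field $\phi$ of momentum $q$ one has $2\Pi^\mu\phi\Pi_\mu=\Pi^2\phi+\phi\Pi^2-q^2\phi$. Hence the loop without chirality flips is
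\be
\label{eq:trace}
\begin{aligned}
\mathrm{Tr}\,[\phi^\dagger\omega_+S_1\,\phi\,\omega_-S_2]
&=2\,\mathrm{Tr}\,[\phi^\dagger\cP_1\Pi^\mu\phi\,\Pi_\mu\cP_2]\\
&=\mathrm{Tr}\,[\phi^\dagger\phi\,(\cP_1+\cP_2)]+(m_1^2+m_2^2-q^2)\,\mathrm{Tr}\,[\phi^\dagger\cP_1\phi\,\cP_2].
\end{aligned}
\ee
The two gluon term is the same in every gauge invariant regularization, because the first local operator which could contribute has dimension six.

Take the polarizations transverse to both gluon momenta. Let $d_0,d_a,d_b,d_{ab}$ be the free denominators at momenta $k$, $k+p_a$, $k+p_b$, $k+p_a+p_b$. They satisfy $d_ad_b-d_0d_{ab}=s(k_T^2+m^2)$ and $d_a+d_b+s=d_0+d_{ab}$. The two gluon term of $\cP$ is then
\be
\label{eq:P2}
\frac{2}{d_0d_{ab}}\left[\frac{k_T^2}{d_a}+\frac{k_T^2}{d_b}+1\right]
=\frac2s\left[\frac1{d_0}+\frac1{d_{ab}}-\frac1{d_a}-\frac1{d_b}\right]
-\frac{2m^2}{d_0d_{ab}}\left[\frac1{d_a}+\frac1{d_b}\right].
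\ee
With a Pauli--Villars subtraction its integral is $-2-4m^2C$, where $C$ is the scalar triangle. This gives the first term in the last line of \eqn{eq:trace}.

Call $W$ the two gluon term of $\mathrm{Tr}\,[\phi^\dagger\cP_1\phi\,\cP_2]$. We express it through the bubble
\be
\label{eq:B}
B(z;m_1,m_2)=-\int_0^1dx\,\ln\frac{\Lambda}{M_H^2},\qquad \Lambda=xm_1^2+\bar xm_2^2-x\bar xz-i0 .
\ee
When both gluons sit on the same line, the first bracket on the right of \eqn{eq:P2} contributes, summed over the two lines,
\be
\frac4s\left[B(q_1^2)+B(q_2^2)-B(t)-B(u)\right]=\frac4s\avg{\partial_\xi\partial_\eta B}=4\avg{B'+(z+q_T^2)B''}.
\ee
We used $\partial_\xi\partial_\eta z=s$ and $\partial_\xi z\,\partial_\eta z=s(z+q_T^2)$. When there is one gluon on each line, the numerator is $2k_T\cdot(k_T+q_T)$. Combine the two denominators next to each gluon with $\xi$ and $\eta$, and the two lines with $x$. The two diagrams of this kind give
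\be
4\avg{\int_0^1dx\left[\frac{x\bar x}{\Lambda}-q_T^2\frac{(x\bar x)^2}{\Lambda^2}\right]}=4\avg{B'-q_T^2B''}.
\ee
Adding the mass terms of \eqn{eq:P2},
\be
\label{eq:W}
W=4\avg{(zB)''}-2\sum_{i=1,2}m_i^2\left(D_i^{st}+D_i^{su}\right),
\ee
where $D_i$ are the scalar boxes with three lines of mass $m_i$. Only the part of \eqn{eq:trace} which is symmetric in $q_1\leftrightarrow q_2$ will be needed. Up to an overall sign it is
\be
\label{eq:f}
f(m_1,m_2)=4+4m_1^2C_1+4m_2^2C_2+\tfrac12\left(q_1^2+q_2^2-2m_1^2-2m_2^2\right)W .
\ee

For the charged Goldstone bosons this is the whole amplitude, $f_{G^\pm}=f(m_t,0)$. For $l^0$ and $G^0$ there is also a term with two chirality flips. The form factors for two scalars and for two pseudoscalars of unequal masses, given in appendices A1 and A3 of \rf{PSZ}, can be written as
\be
\label{eq:neutral}
f_{l^0,G^0}=f(m_t,m_t)\mp2m_t^2\left(W+s\,\Sigma_D\right),\qquad W=2E/s-4m_t^2\Sigma_D .
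\ee
Here $\Sigma_D=D^{st}+D^{su}+D^{tu}$, and $E$ is the combination of four triangles and of $D^{tu}$ which appears there in square brackets. In our parametrization
\be
D^{tu}=\avg{\int dx\,\frac{x\bar x}{\Lambda^2}},\qquad E=s\avg{\int dx\,\frac{m_t^2}{\Lambda^2}},\qquad 2(zB)''=\int dx\,\frac{m_t^2(1-2x\bar x)}{\Lambda^2},
\ee
so the two expressions for $W$ agree. This checks \eqn{eq:f} and fixes its normalization.

For $m_t\to0$ one has $(zB)''\to-1/z$, and all four components of the doublet share the kernel
\be
\label{eq:f0}
f_0=4-2\,(q_1^2+q_2^2)\avg{\frac{1}{(q_1-\xi p_a-\eta p_b)^2}} .
\ee
As a second check, take soft gluons and average over the directions of $q=(q_1-q_2)/2$. The mean of the massless propagator is $1/q^2$, so $f_0\to s/Q^2$ with $Q^2=-q^2$. In our normalization $T=2s/(3m_t^2)$ corresponds to the operator $\alpha_sG_{\mu\nu}^aG^{a\mu\nu}l^0/(12\pi v)$. The limit of $f_0$ then gives $\alpha_s/(8\pi Q^2)$ for the coefficient of the gluon condensate in the scalar correlator, which is the known value \cite{Reinders}.

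\subsection{The second loop}

Let $a_G=1$, $a_h=\ca$ and $a_H=\sa$ be the doublet components of the five real scalars. The diagrams of the second class sum to
\be
\label{eq:twoloop}
\mathcal M^{(2)}(gg\to H)=-\frac{N}{32\pi^2}\sum_{i,j}a_ia_j\lambda_{Hij}\,g(M_i,M_j),
\ee
with
\be
\label{eq:gdef}
g(M_1,M_2)=\int\frac{d^4q_1}{i\pi^2}\,\frac{f}{(q_1^2-M_1^2)(q_2^2-M_2^2)} .
\ee
The integral is ultraviolet finite, since gauge invariance makes $f$ fall like $s/q_1^2$.

At leading power we may replace $f$ with $f_0$ and set $M_h=0$. To see this, recall that mass singularities arise only where lines are soft or collinear to one of the gluons \cite{Sterman}. If this happens only to quark lines, eqs.~(\ref{eq:W})--(\ref{eq:neutral}) show that the limit is smooth. In all the other regions $q_T\sim\delta M_H$, where $\delta$ is a light mass in units of $M_H$. There the kernel grows at most logarithmically, because $(zB)''\sim1/(|z|+m_t^2)$ and $D\lesssim1/(sm_t^2)$ up to logarithms. The size of each region is then set by the measure and the two denominators in \eqn{eq:gdef}:
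\begin{itemize}
\item one scalar soft or collinear and the other hard gives $\delta^4/\delta^2$;
\item $q_1\simeq p_a$ and $q_2\simeq p_b$, or the reverse, gives $\delta^4/\delta^2$ for a soft momentum transfer and $\delta^6/\delta^4$ for a purely transverse one;
\item a soft $h$ next to an almost on shell $H$ gives $\delta^4/\delta^3$.
\end{itemize}
All of them vanish as $\delta\to0$. Up to logarithms, the error is of order $\delta$ for the $hH$ pair and $\delta^2$ for the others.

Writing $q_1^2+q_2^2$ in terms of the two denominators we find
\be
\label{eq:g}
g(M_1,M_2)=4B(s;M_1,M_2)-2\sum_{i=1,2}\avg{B(\xi\eta s;M_i,0)}-2(M_1^2+M_2^2)\,J .
\ee
Here $J$ is the average over $\xi,\eta$ of the scalar triangle with denominators $q_1^2-M_1^2$, $q_2^2-M_2^2$ and $z$. Its external invariants are $\xi\eta s$, $\bar\xi\bar\eta s$ and $s$. Give the three lines Feynman parameters $\bar\rho x$, $\bar\rho\bar x$ and $\rho$, and use $x\xi\eta+\bar x\bar\xi\bar\eta=x\bar x+(\xi-\bar x)(\eta-\bar x)$. With $\Lambda_s=xM_1^2+\bar xM_2^2-x\bar xs-i0$,
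\be
J=-\int_0^1dx\int_0^1d\rho\,\avg{\frac{1}{\Lambda_s-\rho s(\xi-\bar x)(\eta-\bar x)}} .
\ee
Cut the $(\xi,\eta)$ square into four rectangles at $\xi=\eta=\bar x$. On each of them the integral over $\rho,\xi,\eta$ is a trilogarithm, as one sees by expanding the denominator. For arbitrary masses,
\be
\label{eq:J}
J=-\frac1s\int_0^1dx\left[\Li_3\!\left(\frac{sx^2}{\Lambda_s}\right)+\Li_3\!\left(\frac{s\bar x^2}{\Lambda_s}\right)-2\,\Li_3\!\left(-\frac{sx\bar x}{\Lambda_s}\right)\right].
\ee

We need $s=M_H^2$ with zero, one or two heavy lines, and we call the results $g_0,g_1,g_2$. From \eqn{eq:B},
\be
\begin{gathered}
B(s;0,0)=2+i\pi,\qquad B(s;M_H,0)=2,\qquad B(s;M_H,M_H)=2-\pi/\sqrt3,\\
\avg{B(\xi\eta s;0,0)}=4+i\pi,\qquad
\avg{B(\xi\eta s;M_H,0)}=1+\sum_{n\ge1}\frac{1}{n(n+1)^3}=4-\zeta_2-\zeta_3 .
\end{gathered}
\ee
With two massless lines $J$ drops out, and
\be
\label{eq:g0}
g_0=-8 .
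\ee

With one heavy line $\Lambda_s=sx^2$. Set $y=\bar x/x$ and use $\Li_3(y^2)=4\Li_3(y)+4\Li_3(-y)$ together with
\be
F(a)\equiv\int_0^\infty\frac{dy}{(1+y)^2}\,\Li_3(-ay)=\ln a\;\Li_2(a)-2\,\Li_3(a).
\ee
This formula is verified by applying $(a\,d/da)^2$ to both sides. Then $-sJ=\zeta_3+2F(1)+4F(-1-i0)=3\zeta_3+i\pi^3/3$, and
\be
\label{eq:g1}
g_1=-8+\frac{\pi^2}{3}+8\zeta_3+2\pi i\left(\frac{\pi^2}{3}-1\right)=4.906+14.388\,i .
\ee

With two heavy lines $\Lambda_s=sd$, where $d=1-x\bar x$. Let $I=-sJ$. An integration by parts with primitive $x-\frac12$ gives
\be
I=\zeta_3+\int_0^1dx\left(\frac2x-\frac3d\right)U(x),\qquad U(x)=\Li_2\!\left(\frac{x^2}{d}\right)-\Li_2\!\left(-\frac{x\bar x}{d}\right).
\ee
One has $U'=(d'/d-2/x)\ln\bar x+\ln d/(x\bar x)$. Integrating by parts again and using $\ln d=2\,\re\ln(1-e^{i\pi/3}x)$,
\be
\int_0^1\frac{dx}{x}\,U=2\zeta_3-\int_0^1\frac{dx}{x}\ln d\,\ln(x\bar x)=\frac23\left(\pi\,\mathrm{Cl}_2-\zeta_3\right),
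\ee
where $\mathrm{Cl}_2\equiv\mathrm{Cl}_2(\pi/3)=1.014942$. In the other term put $x=\sin\varphi/\sin(\varphi+\frac\pi3)$, so that $dx/d=2\,d\varphi/\sqrt3$. Let $L_1,L_2,L_3$ be the values of $\ln(2\sin\theta/\sqrt3)$ at $\theta=\varphi,\ \frac\pi3-\varphi,\ \frac\pi3+\varphi$. Then $dU=2L_3\,dL_2-2L_2\,dL_1$, which implies
\be
U(x)+U(\bar x)=\zeta_2+\Li_2(x\bar x)+2(L_3^2-L_1L_2).
\ee
The remaining integrals are
\be
\int_0^{\pi/3}\!d\varphi\,\Li_2(x\bar x)=\frac{\pi^3}{162},\qquad
\int_0^{\pi/3}\!d\varphi\,(L_3^2-L_1L_2)=\frac{43\pi^3}{324}+\frac32\,\mathrm{Ls}_3-\mathrm{Cl}_2\ln3,
\ee
with $\mathrm{Ls}_3\equiv-\int_0^{2\pi/3}d\theta\,\ln^2(2\sin\frac\theta2)=-2.144767$. The first follows from the Taylor series of $\arcsin^4$. The second follows from $\int_0^\pi d\theta\,\ln^2(2\sin\theta)=\pi^3/12$ and $\int_0^{\pi/3}d\varphi\,(L_1-L_2)^2=8\pi^3/81$. Altogether
\be
I=-\frac{\zeta_3}{3}+\left(\frac{4\pi}{3}+2\sqrt3\ln3\right)\mathrm{Cl}_2-\sqrt3\left(\frac{53\pi^3}{162}+3\,\mathrm{Ls}_3\right)=1.2878 .
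\ee
Simpson's rule with step $1/8$, applied by hand to \eqn{eq:J}, gives $1.2879$. Finally,
\be
\label{eq:g2}
g_2=-8-\frac{4\pi}{\sqrt3}+\frac{2\pi^2}{3}+4\zeta_3+4I=1.284 .
\ee

\section{Results}
\label{sec:results}

\subsection{The line shape at first order}

Inserting \eqn{eq:couplings} in \eqn{eq:twoloop}, the production amplitude is, up to an overall phase,
\be
\label{eq:prod}
\mathcal M(gg\to H)=Nv\,\kappa_t\left[\,T+\epsilon\,\Delta+O(\epsilon^2)\right],
\ee
with
\be
\label{eq:Delta}
\boxed{\;\Delta=8\left[3+\ca^3(\ca+\sa\tb)\right]-4\sa\ca^2(\sa-\ca\tb)\,g_1-3\sa(\sa^3+\ca^3\tb)\,g_2\;}
\ee
and $g_1,g_2$ given in eqs.~(\ref{eq:g1}) and (\ref{eq:g2}). Since $\kappa_t$ is an observable, $\Delta$ does not depend on the renormalization scheme for $\alpha$.

Let $M_H^2-iM_H\Gamma_H$ be the exact position of the pole and $X=(s-M_H^2)/(M_H\Gamma_H)$. For $X$ of order one, the $gg\to Z_LZ_L$ amplitude is
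\be
\label{eq:pole}
\frac AN=f_G+\frac{Z}{\gamma}\,\frac{T(s)+\epsilon\Delta}{X+i}+O(\epsilon).
\ee
The constant $Z=1+O(\epsilon)$ collects the diagrams of the first class and the corrections to the decay vertex. To first order $\sa^4|Z|^2=\kappa_t^2\kappa_Z^2$, where $\kappa_Z$ is defined from $\Gamma(H\to ZZ)$ in the same way as $\kappa_t$. The phase of $Z$, its dependence on $s$ and all nonresonant two loop diagrams change $|A|^2$ only at relative order $\epsilon^2$.

Let $\hat\sigma_{BW}$ be the Breit--Wigner cross section computed with the triangle $T(s)$, the couplings $\kappa_t,\kappa_Z$ and the width $\Gamma_H$. Let $\hat\sigma_0$ be the nonresonant cross section. Squaring \eqn{eq:pole} we obtain
\be
\label{eq:shape}
\hat\sigma-\hat\sigma_0=\hat\sigma_{BW}\left[K+2\gamma X\,\re\frac{\bar f}{T}+O(\epsilon^2)\right],\qquad
K=1+2\,\re\frac{i\gamma\bar f+\epsilon\Delta}{T},
\ee
where $\bar f$ is the angular average of $f_G$. The term odd in $X$ distorts the peak. The factor $K$ multiplies the narrow width rate $\kappa_t^2\,\sigma^{LO}_{SM}(M_H)\,BR(H\to ZZ)$. At leading power $\bar f=4$, and
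\be
\label{eq:K}
\boxed{\;K=1+\frac{M_H^2}{16\pi^2v^2}\,\re\,\frac{4\pi i\,n_\Gamma+\Delta}{T(M_H^2)}\;}
\ee
The same formula holds for $W^+W^-$. For $hh$ the box is multiplied by $\ca^2$ and the resonance by $\ca(\ca+\sa\tb)$, so that $\bar f$ must be replaced by $4\ca/(\ca+\sa\tb)$.

The earlier approximations are special cases of \eqn{eq:shape}. Dropping the box, as in \rf{Maina}, amounts to $\bar f\to T$ and $\Delta\to0$. This gives a large odd term and $K=1$. The complete one loop calculations correspond to $\Delta\to0$. As a test of this part, \rf{Kauer} has $\Gamma_H=21.4$ GeV for $M_H=900$ GeV and $\alpha=\pi/15$, that is $\gamma=0.55$. With $T=3.5+17.3\,i$, $\bar f=4$ and $\Delta=0$ we get $K=1.24$. The Monte Carlo result of that paper for $|M_{ZZ}-M_H|<\Gamma_H$, which includes the power corrections, is $1.20$.

Unitarity checks the relative sign and normalization of the two terms in $K$. Averaged over $WW$, $ZZ$ and $hh$ with their branching ratios, $i\gamma\bar f$ equals $4\pi i\epsilon\,[3+\ca^3(\ca+\sa\tb)]$. The cut of the two loop diagrams through two light scalars is obtained by replacing $g_0$ with $4\pi i$. Its contribution to $\epsilon\Delta$ is exactly the opposite. This must be so, since rescattering among these final states cannot change their total rate.

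For the heaviest benchmark of \rf{Maina}, $M_H=800$ GeV, $\sa=0.2$ and $\tb=1$, we have $\Delta=35.1+8.6\,i$. With $m_t=173$ GeV and $v=246.2$ GeV, $T=4.9+15.1\,i$ and
\be
K=1+0.22\ (\text{interference})+0.08\ (\text{two loops}).
\ee
At such a low mass these figures are only indicative, because the power corrections need not be small. For $\sa=1$ the singlet decouples and $H$ becomes a heavy SM Higgs. Then $\Delta=24-3g_2=20.1$, and this term should be added to the first order result of \rf{Ghinculov}.

\subsection{Small mixing}

Now let $\alpha\to0$ at fixed $M_H$ and $\tb$. The portal coupling of $\Phi^\dagger\Phi\,S^2$ is of order $\alpha$, and the doublet quartic tends to its SM value. To first order in the portal, all the couplings of $H$ to SM particles come from the single operator $-\kappa\,(M_H^2/v)\,H\,\Phi^\dagger\Phi$. Singlet self interactions only renormalize $\kappa=\kappa_t=\kappa_Z$, which replaces $\sa$ in the definition of $\gamma$.

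The matrix elements of $\Phi^\dagger\Phi$ are those of the SM, where no coupling grows with $M_H$. Hence no higher power of $\epsilon$ can appear, and \eqn{eq:prod} holds for any $M_H/v$ with $\Delta=32$. For the same reason $\gamma=4\pi\epsilon$ receives no corrections in $\epsilon$. The corrections to the nonresonant amplitude vanish with $\alpha$. Therefore
\be
\label{eq:small}
\frac{A}{4N}=1+\frac2\pi\,\frac{1+T/R}{X+i},\qquad R=\frac{M_H^2}{\pi^2v^2}\simeq\left(\frac{M_H}{773\ \text{GeV}}\right)^2 ,
\ee
to all orders in $G_FM_H^2$ and at lowest order in the SM couplings. The production rate and the resonant excess, both relative to the usual rescaled SM prediction, are
\be
P=\left|1+\frac RT\right|^2,\qquad K=P+\frac{\pi R\;\im\,T}{|T|^2}.
\ee
One loop amplitudes alone give $K_1=K-P+1$. These factors are listed in \tbn{table:K}. The new term lowers the production rate by 20 to 30\% between 3 and 5 TeV, and it exceeds the triangle at 10 TeV. Since $T$ grows only like $\ln^2M_H$, the rule $\sigma(gg\to H)=\sa^2\,\sigma^{LO}_{SM}(M_H)$ fails by an unbounded factor, however weakly the singlet is coupled.

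\begin{table}[thb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M_H$ (TeV) & $T$ & $R$ & $P$ & $K_1$ & $K$\\
\hline
1  & $2.2+19.1\,i$   & 1.67 & 1.03 & 1.27 & 1.30\\
2  & $-9.5+29.7\,i$  & 6.69 & 0.92 & 1.64 & 1.56\\
3  & $-18.3+35.3\,i$ & 15.0 & 0.80 & 2.05 & 1.85\\
5  & $-31.2+42.1\,i$ & 41.8 & 0.69 & 3.01 & 2.70\\
10 & $-51.9+50.9\,i$ & 167  & 3.00 & 6.06 & 8.06\\
20 & $-76.4+59.7\,i$ & 669  & 37.7 & 14.3 & 51.1\\
\hline
\end{tabular}
\end{center}
\caption{Values of the analytic formulae for small mixing. $P$ multiplies the production rate. $K_1$ and $K$ multiply the narrow width rate for $gg\to H\to ZZ$, with the interference included, without and with the two loop term.}
\label{table:K}
\end{table}

For $M_H\to\infty$ the ratio $T/R$ vanishes. The cross section for $gg\to Z_LZ_L$ with equal gluon helicities, divided by its nonresonant value, tends to
\be
\label{eq:universal}
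\boxed{\;\frac{\hat\sigma}{\hat\sigma_0}=\frac{(X+2/\pi)^2+1}{X^2+1}\;}
\ee
All couplings and masses have dropped out. The extrema are $(\sqrt{\pi^2+1}\mp1)^2/\pi^2$: a dip of $0.53$ at $X=-1.37$ and a peak of $1.87$ at $X=0.73$. The other helicities add a smooth background.

With one loop amplitudes alone the ratio would tend to one, and the resonance would disappear. On shell rescattering alone would give $X^2/(X^2+1)$, the zero discussed in refs.~\cite{Basdevant,Dips}. Those works point out that other contributions can fill the zero, and \eqn{eq:g} shows how this happens here. The two scalar cut, in the first term, is cancelled by the cut through a scalar and a quark pair, in the second. What remains is the real constant $g_0=-8$.

\section{Conclusions}

The interference of a heavy Higgs in gluon fusion is accompanied by a two loop contribution of the same order. We have computed it analytically for all values of $\alpha$ and $\tan\beta$, and thereby completed the line shape at order $G_FM_H^2$. For a weakly mixed singlet this contribution controls both the rate and the shape at very large mass. Eqs.~(\ref{eq:g}) and (\ref{eq:J}) hold for arbitrary scalar masses, so they also apply to models with several singlets.

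Our results refer to the resonance region, to leading power and to lowest order in QCD. Near one TeV a precise prediction needs the mass corrections as well. It can be obtained by using in \eqn{eq:shape} the exact one loop amplitudes and the numerical corrections of \rf{Sturm}, with which we have not made a numerical comparison.

\end{document}
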